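\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remarks*}{Remarks}

\begin{document}

\centerline{\large\bf IDEAL RESILIENCE IN SIX-EDGE-CONNECTED GRAPHS}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\vskip .5in
\centerline{\bf ABSTRACT}
\bigskip

\noindent
Chiesa et al.\ conjectured in 2014 that every $k$-edge-connected graph has static local routing rules which deliver a packet to a given destination despite any $k-1$ edge failures. They proved this for $k\leq5$. We settle the first open case, $k=6$. The proof constructs a two-sided chain decomposition of $6$-edge-connected graphs and derives the rules from it in polynomial time.

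\section{Introduction}

Let $r$ be a vertex of a graph $G$. A \textit{routing toward $r$} assigns a deterministic rule to each vertex $v\neq r$. The rule chooses an unfailed edge on which to forward a packet. It may depend only on the set of failed edges incident to $v$ and on the edge by which the packet arrived (or the fact that it starts at $v$). In particular, the packet carries no memory and no record of its source. A routing \textit{survives $j$ failures} if, for every fixed set of at most $j$ failed edges, a packet starting at any vertex reaches $r$.

Chiesa, Gurtov, M\k{a}dry, Mitrovi\'c, Nikolaevskiy, Panda, Schapira, and Shenker~\cite[Conjecture~13]{Limits} conjectured that for every $k$-edge-connected graph $G$ and every $r\in V(G)$, some routing toward $r$ survives $k-1$ failures. This property is known as \textit{ideal resilience}. Our result is the case $k=6$.

\begin{theorem}\label{thmMain}
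If $G$ is a $6$-edge-connected graph and $r\in V(G)$, then there is a routing toward $r$ which survives five failures.
\end{theorem}

A stronger property, \textit{perfect resilience}, asks for delivery whenever the failures leave a path to $r$. Feigenbaum et al.~\cite{Feigenbaum} showed that it is not always attainable, and Bentert and Schmid~\cite{BentertSchmid} recently characterized the rooted graphs which have it.

Chiesa et al.~\cite{Limits,Tables} proved the Ideal Resilience Conjecture for $k\leq5$ and for special families such as complete graphs and hypercubes. For general $k$ they obtained routings which survive $\lfloor k/2\rfloor$ failures, and they reached $k-1$ when packets may carry three rewritable bits. Dai, Foerster, and Schmid~\cite{Dai} extended the cases $k\leq5$ and the bound $\lfloor k/2\rfloor$ to failures which change over time, and list every $k\geq6$ as open. See~\cite{Akker,BentertSchmid} for the status in 2026. Thus, to our knowledge, the connectivity previously known to suffice for five failures was ten. Theorem~\ref{thmMain} lowers it to six, which is best possible. We do not settle the conjecture for $k\geq7$.

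Our method comes from the theorem of Hoyer and Thomas~\cite{HoyerThomas} on four edge-independent spanning trees. Building on Schlipf and Schmidt~\cite{Schlipf}, they arrange a graph into a sequence of chains so that each vertex is attached twice toward either end of the sequence, and they maintain this arrangement while edges are pinched. Ali and Lee~\cite{AliLee} carried that approach to five trees. We construct an arrangement with three attachments on each side. A second induction then reorganizes one side into ears and a spanning tree. Our use of that tree follows the step by which Chiesa et al.\ pass from $k=4$ to $k=5$~\cite[Lemma~5]{Limits}.

The conjecture models fast rerouting in communication networks, where a router must react to a broken link before any other router has heard of it. The difficulty is that a packet may run into the same failed edge from both of its ends, so that one failure defeats two attempts at delivery. The order of the chains is what lets us control this double counting.

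\section{The Chain System}

Graphs are finite and may have loops and parallel edges. A path has no repeated vertex, and a trail has no repeated edge. Each edge gives two \textit{darts}, one in each direction, and we write $\overline d$ for the reverse of a dart $d$. A dart is \textit{at} $v$ if its tail is $v$. In this section and the next, fix a graph $G$ and a vertex $r$.

\begin{definition*}
A \textit{chain} is a directed path $u_0u_1\cdots u_s$ with $s\geq1$. We call $u_0$ its \textit{owner}, $u_s$ its \textit{target}, and its other vertices \textit{internal}. Its edges other than the last are \textit{inner}. The chain \textit{holds} both darts of each inner edge, together with its \textit{last dart}, from $u_{s-1}$ to $u_s$.
\end{definition*}

Thus a chain holds one dart at its owner, two at each internal vertex, and none at its target.

\begin{definition*}
A \textit{chain system} of $G$ rooted at $r$ consists of real \textit{labels} $\lambda(v)<\rho(v)$ for each $v\in V(G)$, a set of \textit{left chains}, and a set of \textit{right chains}, such that:
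\begin{enumerate}[label=(C\arabic*)]
\item If $u_0\cdots u_s$ is a left chain, then $\lambda(u_s)<\lambda(u_0)$, and $\lambda(u_0)<\lambda(u_i)$ for $0<i<s$. If it is a right chain, then $\rho(u_s)>\rho(u_0)$, and $\rho(u_0)>\rho(u_i)$ for $0<i<s$.
\item No dart is held by two chains, and no dart at $r$ is held. At each $v\neq r$, the left chains hold exactly three darts and the right chains hold exactly three darts.
\item If an edge lies on a left chain with owner $a$ and on a right chain with owner $b$, then $\rho(b)<\lambda(a)$.
\end{enumerate}
\end{definition*}

\begin{remarks*}\leavevmode
\begin{enumerate}
\item Exchanging left with right and replacing $(\lambda,\rho)$ by $(-\rho,-\lambda)$ gives another chain system. This is what we mean when we appeal to symmetry.
\item All the inequalities are strict, so after a small perturbation we may assume that all labels are distinct.
\item By (C2), a vertex $v\neq r$ either owns three left chains and is internal to none, or owns one left chain and is internal to exactly one. The same holds for right chains.
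\item Left and right chains play the roles of the up and down chains of~\cite{HoyerThomas}, and the edges in (C3) play the role of one-way chains. We allow edges which lie on no chain.
\end{enumerate}
\end{remarks*}

Theorem~\ref{thmMain} is an immediate consequence of the next two statements.

\begin{theorem}\label{thmChains}
Every $6$-edge-connected graph has a chain system rooted at any prescribed vertex.
\end{theorem}

\begin{theorem}\label{thmRouting}
If $G$ has a chain system rooted at $r$, then there is a routing toward $r$ which survives five failures.
\end{theorem}

\section{Preliminary Results}

We first record how chains can overlap.

\begin{lemma}\label{lmaOverlap}
In a chain system, the left chains are pairwise edge-disjoint, and so are the right chains. An edge which lies on a left chain and a right chain is the last edge of both, and they traverse it in opposite directions.
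\end{lemma}

\begin{proof}
Two chains containing the same edge must each hold just one of its darts, so these are their last darts. By (C1), $\lambda$ decreases along the last dart of a left chain, so the two chains are not both left. By symmetry they are not both right.
\end{proof}

For an edge $e$ of a left chain with owner $a$, put $\omega(e)=\lambda(a)$ if $e$ is the last edge, and $\omega(e)=-\infty$ if $e$ is inner. By (C1),
\begin{equation}\label{eqOmega}
\omega(e)\leq\lambda(v)\quad\text{whenever a left chain holds a dart of $e$ at $v$.}
\end{equation}

\begin{definition*}
An \textit{ear} is a directed trail $x_0x_1\cdots x_{s+1}$ with $s\geq1$, whose \textit{internal} vertices $x_1,\ldots,x_s$ are distinct from each other, from $r$, and from the \textit{ends} $x_0,x_{s+1}$. The ends may coincide. Its \textit{ear darts} are the darts of its edges at its internal vertices.
\end{definition*}

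The next lemma rearranges the left chains into ears and a spanning tree. It is a variant of the $(2,1)$-edge-order of Schlipf and Schmidt~\cite{Schlipf}. The additional property (E4) preserves as much of the order $\lambda$ as the routing will need.

\begin{lemma}\label{lmaEars}
Given a chain system, there exist a set of ears, a dart $\tau(v)$ at each $v\neq r$, and real numbers $\alpha(v)<\beta(v)$ for each $v\in V(G)$, such that:
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item Each $v\neq r$ is internal to exactly one ear. The two ear darts at $v$ and $\tau(v)$ are the three darts at $v$ held by left chains.
\item The internal vertices of an ear have a common value of $\alpha$, which exceeds the value at either end. If $\tau(v)$ has head $u$, then $\beta(v)<\beta(u)$.
\item If $\tau(v)$ has head $u$ and its reverse is an ear dart, then $\beta(v)<\alpha(u)$.
\item If $e$ is the first edge of an ear and $w$ is internal to that ear, then $\omega(e)\leq\lambda(w)$.
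\end{enumerate}
\end{lemma}

\begin{proof}
We use only the left chains and the parts of (C1) and (C2) which concern them, and under these weaker hypotheses we apply induction on $|V(G)|$. The case $V(G)=\{r\}$ is trivial. Otherwise let $z$ maximize $\lambda$. Each vertex other than $r$ owns a chain, so $r$ is the unique minimizer of $\lambda$, and $z\neq r$. By (C1), no chain has target $z$, and each chain owned by $z$ is a single edge. Every edge $e$ of a chain satisfies $\omega(e)\leq\lambda(z)$, so (E4) will always hold for $w=z$.

Suppose first that $z$ owns three chains. Delete $z$ and these chains, and apply induction. Of the three deleted darts, let $\tau(z)$ be one whose head $y$ has the largest value of $\beta$. Let the other two form an ear with internal vertex $z$, and choose $\alpha(z)<\beta(z)$ just below $\beta(y)$. Properties (E1)--(E4) hold.

We may therefore assume that $z$ owns one chain, with target $x$, and is internal to one other chain. Replace the two edges of the latter at $z$ by a single edge $e$, delete $z$ and the chain it owns, and apply induction. When we restore $z$, each dart at another vertex keeps its role, although the darts of $e$ now have head $z$. By (E1) and (E2), $e$ lies on at most one ear. If it lies on one, call that ear $Q=x_0\cdots x_{s+1}$, and let $h$ be the value of $\alpha$ on its internal vertices.

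\begin{itemize}
\item Case 1: $e$ lies on no ear. By (E2), the darts of $e$ are not both values of $\tau$. Hence just one of them is held, say $\tau(v)$, with head $u$. The held darts at $z$ lead to $v$, $u$, and $x$. Of the last two, let $\tau(z)$ be one whose head $y$ has the larger value of $\beta$. Let the other, with the dart to $v$, form an ear with internal vertex $z$. Choose $\alpha(z)<\beta(z)$ just below $\beta(y)$. Since $\beta(v)<\beta(u)\leq\beta(y)$, we have $\beta(v)<\alpha(z)$, and (E1)--(E4) follow.

\item Case 2: $e$ lies on $Q$ and $\beta(x)>h$. Insert $z$ into $Q$, let $\tau(z)$ be the dart of the chain owned by $z$, and choose $h=\alpha(z)<\beta(z)<\beta(x)$. If some $\tau(v)$ was a dart of $e$, then $\beta(v)<h$ by (E3), so (E2) and (E3) still hold for $\tau(v)$.

The value of $\omega$ on the first edge of $Q$ does not change. This needs checking only when $e=x_0x_1$ is the last edge of its chain. In that case the held dart of $e$ leads from $x_1$ to $x_0$, so $zx_0$ becomes the last edge of the same chain. Thus (E4) holds.

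\item Case 3: $e$ lies on $Q$ and $\beta(x)\leq h$. Then $\alpha(x)<h$. Write $e=x_ix_{i+1}$, and replace $Q$ by the two ears
\[
\begin{array}{lll}
Q'=x_0\cdots x_i\,z\,x, & Q''=z\,x_{i+1}\cdots x_{s+1} & \text{if } i<s,\\
Q'=x\,z\,x_{s+1}, & Q''=x_0\cdots x_s\,z & \text{if } i=s.
\end{array}
\]
Let $\tau(z)$ be the dart at $z$ along $Q''$. For a small $\varepsilon>0$, put $\alpha=h-2\varepsilon$ on the internal vertices of $Q'$, and put $\beta(z)=h-\varepsilon$. The old strict inequalities survive. The head of $\tau(z)$ has $\alpha$-value $h$, so $\tau(z)$ satisfies (E2) and (E3). If some $\tau(v)$ was a dart of $e$, then $\beta(v)<h$ by (E3), and so $\beta(v)<\alpha(z)$ for small $\varepsilon$.

It remains to check (E4). The ear $Q'$ either has $z$ as its only internal vertex or has the same first edge as $Q$. If $i=s$, then $Q''$ has the same first edge as $Q$. If $i<s$, then both darts of the first edge of $Q''$ are held, so that edge is inner and its $\omega$-value is $-\infty$.\qedhere
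\end{itemize}
\end{proof}

\section{The Pinching Construction}

We need the construction of graphs of even edge-connectivity due to Lov\'asz~\cite{Lovasz} and Mader~\cite{Mader}. A graph with one vertex counts as $6$-edge-connected.

\begin{definition*}
To \textit{pinch} three distinct edges is to subdivide each of them once and identify the three new vertices.
\end{definition*}

\begin{theorem}[Lov\'asz, Mader]\label{thmPinch}
If $G$ is $6$-edge-connected and $r\in V(G)$, then $G$ can be built from the single vertex $r$ by repeatedly adding an edge (possibly a loop) or pinching three edges.
\end{theorem}

\begin{proof}
We recall the argument in order to show that $r$ may be prescribed. Use induction on $|E(G)|$. We may assume that $|V(G)|\geq2$ and that every edge lies in a cut of size six, since any other edge can be deleted. Write $d(X)$ for the number of edges leaving $X$, and call $X\subseteq V(G)\setminus\{r\}$ \textit{tight} if $d(X)=6$. Let $X$ be a minimal tight set. If $|X|\geq2$, then $X$ contains both ends of some edge, since otherwise $d(X)\geq12$. This edge leaves a tight set $Y$. Now $d(X\cap Y)+d(X\cup Y)\leq d(X)+d(Y)=12$ shows that $X\cap Y$ is tight, contrary to minimality. Hence some vertex $z\neq r$ has degree six.

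Lov\'asz's splitting theorem~\cite[Problem~6.53]{Lovasz} implies the following for $k\geq2$. If $z$ has even degree in a loopless $k$-edge-connected graph, then its edges can be paired so that replacing each pair $xz,zy$ by an edge $xy$ and deleting $z$ leaves a $k$-edge-connected graph. For our vertex $z$, this reverses a pinch.
\end{proof}

\section{Proof of Theorem~\ref{thmChains}}

The single vertex $r$ has a chain system with $\lambda(r)=0$, $\rho(r)=1$, and no chains. A chain system remains one when an edge is added. By Theorem~\ref{thmPinch}, it is enough to consider a graph $G$ with a chain system, whose labels we take to be distinct, and a graph $G'$ obtained from it by pinching three edges into a new vertex $z$.

The plan is to give each of the six darts at $z$ a threshold and to place $z$ at the median threshold. Ties at the median are dealt with last.

\subsection{Placing the New Vertex}

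We identify the darts of $G$ with the darts of $G'$ which are not at $z$. Each chain of $G$ becomes a trail of $G'$ in which only $z$ can be repeated.

\begin{definition*}
Let $S$ be a segment of such a trail, from a visit to $z$ to the next visit, or from the last visit to the target. Suppose that $S$ has an internal vertex. If the trail comes from a left chain, let $w$ be the internal vertex of $S$ minimizing $\lambda$. To \textit{rehang} $S$ is to replace it by the two left chains which run along $S$ from $w$ to its ends. For a right chain we proceed symmetrically, choosing $w$ to maximize $\rho$.
\end{definition*}

Rehanging a left segment does not change which darts are held at vertices other than $z$. The new owner $w$ has a larger value of $\lambda$ than the old owner, and the two new chains satisfy (C1) provided that $\lambda(z)<\lambda(w)$.

\medskip\noindent\textbf{Step 1.} From each trail which visits $z$ more than once, remove the segments between consecutive visits, and rehang each of them. This is possible because there is no loop at $z$.

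\medskip
All our chains are now paths, and those on the same side are still edge-disjoint. Call a chain \textit{passing} if $z$ is internal to it at this stage, and \textit{ending} if $z$ is its target at this stage. For each dart $d$ at $z$, with head $x$, define its \textit{threshold} $\theta(d)$ in terms of the present chains:
\begin{itemize}
\item If $\overline d$ is held by a left chain with owner $a$, then $\theta(d)=\lambda(a)$.
\item If $\overline d$ is held by a right chain with owner $b$, then $\theta(d)=\rho(b)$.
\item Otherwise, choose $\theta(d)$ in the interval $(\lambda(x),\rho(x))$, distinct from all labels and all other thresholds. If $d$ is the last dart of a left chain, choose it so that no label lies between $\lambda(x)$ and $\theta(d)$. If $d$ is the last dart of a right chain, choose it so that no label lies between $\theta(d)$ and $\rho(x)$.
\end{itemize}
The last two requirements never apply together, since the corresponding dart of $G$ was held at most once. Let $\theta_1\leq\cdots\leq\theta_6$ be the thresholds. They remain fixed from now on.

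\begin{claim}\label{clmThresholds}
The following statements and their symmetric counterparts hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let a passing left chain have owner $a$. Its backward dart at $z$ has threshold $\lambda(a)$. Its forward dart at $z$ has threshold less than $\lambda(a)$ if it is the last dart, and equal to $\lambda(a)$ otherwise.
\item If $w$ owns an ending left chain, then it owns exactly two, and some passing left chain has an owner $a$ with $\lambda(a)<\lambda(w)$. Moreover, $\theta_4\leq\lambda(w)$.
\end{enumerate}
\end{claim}

\begin{proof}
In (a), only the case where the forward dart $d$ is the last dart needs an argument. Then $\overline d$ is the reverse of the last dart of the original chain in $G$, so no left chain holds it. If a right chain holds it, then $\theta(d)<\lambda(a)$ by (C3) in $G$, because Step~1 can only lower the $\rho$-value of its owner. If it is not held, then $\theta(d)<\lambda(a)$ because the target $x$ satisfies $\lambda(x)<\lambda(a)$.

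For (b), ending chains arise only in pairs, from Step~1, and $w$ was internal to just one left chain of $G$. What remains of that chain is the required passing chain. It supplies two darts with threshold less than $\lambda(w)$, and the two ending chains supply two with threshold $\lambda(w)$. This proves Claim~\ref{clmThresholds}.
\end{proof}

We now choose a number $t$. If $\theta_3<\theta_4$, let $t$ lie strictly between them and not be a label. If $\theta_3=\theta_4$, then this value is a label, and by symmetry we may assume that it is $\lambda(c)$ for some vertex $c$. In that case choose $t<\lambda(c)$ so that $[t,\lambda(c))$ contains no label or threshold.

Choose $\lambda(z)<t<\rho(z)$ so that $[\lambda(z),\rho(z)]$ contains no old label or threshold. Call a dart $d$ at $z$ \textit{low} if $\theta(d)<t$, and \textit{high} otherwise.

\medskip\noindent\textbf{Step 2.} A passing left chain with owner $a$ is \textit{kept} if $\lambda(a)<t$. Otherwise we cut it at $z$. The part before $z$ remains as a left chain with target $z$. The part after $z$ is rehung if it has an internal vertex, and discarded if not. Passing right chains are treated symmetrically, so that one with owner $b$ is kept if $\rho(b)>t$.

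\medskip\noindent\textbf{Step 3.} Each dart at $z$ which is not now held becomes a one-edge chain owned by $z$. This is a left chain if the dart is low, and a right chain if it is high.

\begin{claim}\label{clmAlmost}
The left chains now hold exactly the low darts at $z$, and the right chains hold exactly the high darts. Conditions \textup{(C1)--(C3)} hold in $G'$, except possibly for the requirement of three darts on each side at $z$.
\end{claim}

\begin{proof}
By Claim~\ref{clmThresholds}(a), a kept left chain holds two low darts and a kept right chain holds two high darts. Since chains on the same side are edge-disjoint, each dart at $z$ is held exactly once, and on the stated side. At all other vertices, each side holds the same darts as in $G$. This gives the assertions about (C2).

For (C1), the owner $w$ of an ending left chain satisfies $\lambda(w)\geq\theta_4>t$. The owner $w$ of an ending right chain satisfies $\rho(w)\leq\theta_3$. This gives $\rho(w)<t$ even when $\theta_3=\lambda(c)$, because the labels are distinct. Thus ending chains satisfy (C1). The chains kept or produced in Step~2 satisfy it by construction.

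By symmetry, it remains to consider a left chain from Step~3, formed by a low dart $d$ with head $x$. If $\overline d$ was held by a left chain after Step~1, then the owner of that chain had $\lambda$-value less than $t$. The chain was therefore passing and was kept, so it holds $d$, a contradiction. If $\overline d$ was held by a right chain, then $\lambda(x)<\rho(x)\leq\theta(d)$. If it was not held, then again $\lambda(x)<\theta(d)$. In both cases $\lambda(x)<\lambda(z)$, as required.

Condition (C3) persists on edges not incident to $z$, since changes of owner have only raised $\lambda$ on the left and lowered $\rho$ on the right. Consider an edge at $z$ which lies on chains of both sides. By symmetry, let its dart $d$ at $z$ be held by a left chain, and let $\overline d$ be held by a right chain with owner $b$. Then $\rho(b)\leq\theta(d)$. If the left chain comes from Step~3, then $\theta(d)<\lambda(z)$. Otherwise $d$ is the last dart of a kept chain with some owner $a$, and $\theta(d)<\lambda(a)$ by Claim~\ref{clmThresholds}(a). This proves Claim~\ref{clmAlmost}.
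\end{proof}

If $\theta_3<\theta_4$, then exactly three darts are low, and we have a chain system of $G'$.

\subsection{Resolving a Tie}

\begin{claim}\label{clmTie}
If $\theta_3=\theta_4=\lambda(c)$, then $G'$ has a chain system rooted at $r$.
\end{claim}

\begin{proof}
Let $\ell$ be the number of low darts, and let $D$ be the set of darts with threshold $\lambda(c)$. Then $\ell\leq2$ and $\ell+|D|\geq4$. No dart of $D$ is held by a kept right chain, since by Claim~\ref{clmThresholds}(a) the owner $b$ would satisfy $t<\rho(b)\leq\lambda(c)$. So each dart of $D$ forms a one-edge right chain. We will transfer $3-\ell$ of these darts to the left side. Note that every old label less than $\lambda(c)$ is also less than $\lambda(z)$.

Let $P_1,\ldots,P_m$ be the passing or ending left chains owned by $c$ after Step~1. None of them was kept. Let $q$ be the number of them whose part after $z$ was rehung in Step~2. Then $|D|=m+q$.

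For any of these $q$ chains, we may \textit{adopt} its part after $z$. That is, we undo the rehanging, make this part a left chain owned by $z$, and delete the one-edge right chain formed by its first dart. The target of the new chain has $\lambda$-value less than $\lambda(c)$, and its internal vertices have $\lambda$-values greater than $\lambda(c)$, so (C1) holds. If its last edge lies on a right chain with owner $b$, then $\rho(b)<\lambda(c)$, so (C3) holds. Thus each adoption transfers one dart. If $\ell+q\geq3$, we finish with $3-\ell$ adoptions.

Suppose instead that $\ell+q\leq2$, so that $m\geq2$. By Claim~\ref{clmThresholds}(a), the forward dart at $z$ of each passing $P_i$ is counted by $\ell$ or by $q$. If $m=3$, then by Claim~\ref{clmThresholds}(b), either all three chains are passing, or one is passing and a different left chain supplies two low darts. Either way $\ell+q\geq3$, a contradiction. Hence $m=2$ and $\ell+q=2$.

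Perform all $q$ adoptions, so that one more dart must be transferred. Since $c$ owns two left chains, it owns a third, $P_3$, which avoids $z$. Let $P_1'$ be the chain formed by $P_1$ from $c$ to $z$. Replace $P_1'$ and $P_3$ by a single left chain which starts at $z$, follows $P_1'$ backward to $c$, and then follows $P_3$. Delete the one-edge right chain formed by its first dart.

The internal vertices of the new chain are distinct and have $\lambda$-values at least $\lambda(c)$, while its target has $\lambda$-value less than $\lambda(z)$. So it is a path satisfying (C1). Its last edge is that of $P_3$, so (C3) holds as before. The darts held at vertices other than $z$ are unchanged, and each side now holds three darts at $z$. This proves Claim~\ref{clmTie}.
\end{proof}

Every pinch has now been handled, and Theorem~\ref{thmChains} follows.\qed

\section{Proof of Theorem~\ref{thmRouting}}

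Fix a chain system with distinct labels, and take the ears and the darts $\tau(v)$ from Lemma~\ref{lmaEars}. We first build a routing which uses only the five other held darts at each vertex. We show that a packet can circulate forever only by meeting two failures on the left and three on the right, and that these five failures are distinct. The darts $\tau(v)$ will then absorb one more failure.

\begin{definition*}
For each $v\neq r$, choose a right chain $P_v$ owned by $v$. If $v$ owns two further right chains, let $J_v$ be the directed trail which follows one of them backward to $v$ and then follows the other. We call $P_v$, and $J_v$ if it exists, the \textit{tracks owned by $v$}.
\end{definition*}

The tracks are edge-disjoint, and the ends of a track are not internal to it. Each $v\neq r$ is internal to exactly one track, which we denote by $Q_v$. Order the tracks by increasing $\rho$-value of their owners, placing $P_v$ before $J_v$. Condition (C1) gives two facts:
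\begin{enumerate}[label=(T\arabic*)]
\item $P_v$ precedes $Q_v$ for every $v\neq r$.
\item If $u\neq r$ is an end of a track $Q$, then $Q$ precedes $P_u$, unless $Q=P_u$ and $u$ is its initial vertex.
\end{enumerate}

\begin{definition*}
The \textit{core darts} $d_1(v),\ldots,d_5(v)$ at $v\neq r$ are as follows. The darts $d_1(v)$ and $d_2(v)$ point backward and forward, respectively, along the ear to which $v$ is internal. The dart $d_3(v)$ is the first dart of $P_v$. The darts $d_4(v)$ and $d_5(v)$ point forward and backward, respectively, along $Q_v$. We call the last three \textit{track darts}.
\end{definition*}

By (C2) and (E1), these five darts and $\tau(v)$ are distinct. For a core dart $d$ with head $u\neq r$, the following table defines a core dart $\sigma(d)$ at $u$. The columns describe the position of $u$ on the ear or track which defines $d$.
\[
\begin{array}{c|cc}
d & u\text{ is internal} & u\text{ is an end}\\ \hline
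d_1(v) & d_1(u) & d_1(u)\\
d_2(v) & d_2(u) & d_1(u)\\
d_3(v)\text{ or }d_4(v) & d_4(u) & d_3(u)\\
d_5(v) & d_5(u) & d_4(u)
\end{array}
\]

\begin{definition*}
Let $F\subseteq E(G)$, and say that a dart \textit{fails} if its edge is in $F$. The \textit{$F$-run} from a core dart is the sequence which starts with that dart and continues as follows. If the current term $d=d_i(v)$ fails, the next term is $d_{i+1}(v)$, where $d_6(v)$ means $d_1(v)$. If $d$ does not fail, then the run stops when the head of $d$ is $r$, and otherwise the next term is $\sigma(d)$.
\end{definition*}

Fix $F$. A run changes from ear darts to track darts only when some $d_2(w)$ fails, and it then continues with $d_3(w)$. It changes back only when some $d_5(y)$ fails, and it then continues with $d_1(y)$.

\begin{claim}\label{clmLeft}
Every block of consecutive ear darts in a run is finite. If such a block starts with some $d_1(v)$ and ends with a failing dart $d_2(w)$, then $F$ contains two distinct edges $e$ of left chains with $\omega(e)\leq\lambda(w)$.
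\end{claim}

\begin{proof}
On one ear, the run moves backward, reverses at most once, and then moves forward. When it passes to another ear, $\alpha$ decreases by (E2). Hence the block is finite.

In a block as described, each visit to an ear begins with a backward dart. So on the last ear, some $d_1(y)$ fails before $d_2(w)$ does. The vertex $w$ equals $y$ or comes after it on the ear, so the two failed edges are distinct. The edge of $d_2(w)$ satisfies the inequality by~\eqref{eqOmega}. If the edge of $d_1(y)$ is the first edge of the ear, it satisfies the inequality by (E4). Otherwise both of its darts are held by left chains, so it is inner and its $\omega$-value is $-\infty$. This proves Claim~\ref{clmLeft}.
\end{proof}

\begin{claim}\label{clmRight}
Every block of consecutive track darts in a run is finite. If such a block starts with $d_3(w)$ and ends with a failing dart $d_5(y)$, then $F$ contains three distinct edges, each on a right chain whose owner $b$ satisfies $\rho(b)\geq\rho(w)$.
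\end{claim}

\begin{proof}
On one track, the run moves forward, reverses at most once, and then moves backward. It can change tracks in three ways:
\begin{enumerate}[label=(\roman*)]
\item Some $d_3(u)$ fails, and the run passes from $P_u$ to $Q_u$.
\item The run reaches the final vertex $u$ of a track and passes to $P_u$.
\item The run moves backward to the initial vertex $u$ of a track and passes to $Q_u$.
\end{enumerate}
By (T1) and (T2), each change leads to a later track. Hence the block is finite. If it starts with $d_3(w)$, then every track it uses has an owner $b$ with $\rho(b)\geq\rho(w)$.

In a block as described, each visit to a track begins with a forward dart. Consider the visit to the last track, $Q_y$. Some dart $d_4(x)$ fails, and the run then moves backward until $d_5(y)$ fails. This gives two distinct failed edges of $Q_y$. The visit cannot have begun at the initial vertex of $Q_y$, for then the run would already have crossed the edge of $d_5(y)$. So $Q_y$ is not the first track of the block, and it was entered by (i) or (iii). In either case an edge of the preceding track failed. As tracks are edge-disjoint, this is a third edge of $F$. This proves Claim~\ref{clmRight}.
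\end{proof}

\begin{claim}\label{clmCore}
If $|F|\leq4$, then the $F$-run from every core dart is finite.
\end{claim}

\begin{proof}
By Claims~\ref{clmLeft} and~\ref{clmRight}, an infinite run alternates forever between blocks of ear darts and blocks of track darts. It therefore contains a block as in Claim~\ref{clmLeft}, ending with $d_2(w)$, followed by a block as in Claim~\ref{clmRight}, starting with $d_3(w)$. Since $|F|\leq4$, some edge $e$ is supplied by both claims. Let $a$ and $b$ own the left and right chains containing $e$. By Lemma~\ref{lmaOverlap} we have $\omega(e)=\lambda(a)$. Using (C3), we obtain
\[
\rho(w)\leq\rho(b)<\lambda(a)=\omega(e)\leq\lambda(w),
\]
contrary to $\lambda(w)<\rho(w)$. This proves Claim~\ref{clmCore}.
\end{proof}

We can now define the routing. For $v\neq r$, put $\eta(v)=\sigma\bigl(\overline{\tau(v)}\bigr)$ if $\overline{\tau(v)}$ is a core dart, and $\eta(v)=d_1(v)$ otherwise. In both cases $\eta(v)$ is a core dart at $v$. To \textit{scan from} $d_i(v)$ is to forward the packet along the first dart which does not fail in the cyclic order $d_1(v),\ldots,d_5(v)$, starting at $d_i(v)$. The rule at $v$ is:
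\begin{itemize}
\item If the packet starts at $v$ or arrives along a dart $\tau(u)$, forward it along $\tau(v)$. If $\tau(v)$ fails, scan from $\eta(v)$ instead.
\item If the packet arrives along a core dart $d$, scan from $\sigma(d)$.
\end{itemize}
In any situation not covered, choose an unfailed edge arbitrarily. The rule depends only on the incoming edge and the failures at $v$.

Let $|F|\leq5$. Since $\beta$ increases along the darts $\tau(v)$, a packet either follows them to $r$ or reaches a vertex $v$ where the edge $e$ of $\tau(v)$ has failed. In the second case, put $F'=F\setminus\{e\}$. By Claim~\ref{clmCore}, the $F'$-run from $\eta(v)$ is finite, and so it ends at $r$.

This run does not contain $\tau(v)$, which is not a core dart. If it contained $\overline{\tau(v)}$, then, since $e\notin F'$, its next term would be $\eta(v)$ again, and it would be infinite. Hence it contains no dart of $e$, and it is also the $F$-run from $\eta(v)$. The packet travels along the unfailed darts of this run and reaches $r$. This establishes Theorem~\ref{thmRouting}.\qed

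\section{Summary of Results}

Theorems~\ref{thmChains} and~\ref{thmRouting} together prove Theorem~\ref{thmMain}. The proof gives a polynomial-time algorithm. The sequence of operations in Theorem~\ref{thmPinch} can be found by connectivity tests, and the two inductions need only the relative order of the numbers involved. Each vertex forwards packets on just six of its edges, and a packet is delivered within $6(|V(G)|-1)$ steps because it never repeats a dart. We also obtain a characterization.

\begin{corollary}
For a graph $G$ and a vertex $r\in V(G)$, the following are equivalent.
\begin{enumerate}
\item $G$ is $6$-edge-connected.
\item $G$ has a chain system rooted at $r$.
\item Some routing toward $r$ survives five failures.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are Theorems~\ref{thmChains} and~\ref{thmRouting}. If $G$ has a cut with at most five edges, then the failure of those edges separates some vertex from $r$. This gives $(3)\Rightarrow(1)$.
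\end{proof}

Combined with~\cite{Limits,Tables}, this shows that the Ideal Resilience Conjecture holds for all $k\leq6$. The proof of Claim~\ref{clmRight} uses the fact that an edge which has been crossed does not fail later. Our theorem therefore concerns fixed failure sets, as the conjecture does, and makes no assertion about the time-varying failures of~\cite{Dai}.

\end{document}
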